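\documentclass[11pt]{article}
\usepackage[total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CON}[THM]{Conjecture}
\newtheorem{CLA}{Claim}[section]
\numberwithin{equation}{section}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\psibar}{\overline{\psi}}

\begin{document}
\title{A Short Proof of the Core Conjecture of Hilton and Zhao}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simple graph $G$ of maximum degree $\Delta$ is \emph{overfull} when it has more than $\Delta\lfloor |V(G)|/2\rfloor$ edges, and its \emph{core} is the subgraph induced by the vertices of degree $\Delta$. Hilton and Zhao conjectured in 1996 that a connected graph with $\Delta\ge4$ whose core has maximum degree at most two has chromatic index $\Delta+1$ only if it is overfull. Cao, Chen, Jing, and Shan proved this by a long analysis of pseudo-multifans, lollipops, and Kierstead paths. We give a short proof that treats all $\Delta\ge4$ at once and quotes only Vizing's theorem, his adjacency lemma, and the standard multifan lemma.
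\end{abstract}

\section{Introduction}

Graphs are finite and simple, except for one auxiliary multigraph defined in Section~\ref{sec:prelim}. Let $G$ be a graph with maximum degree $\Delta$. An \emph{edge $k$-coloring} of $G$ gives each edge a color from $[1,k]=\{1,\dots,k\}$ so that edges with a common end get different colors. We write $\CC^k(G)$ for the set of these colorings and $\chi'(G)$ for the least $k$ for which one exists. By Vizing's theorem~\cite{V64}, either $\chi'(G)=\Delta$, and $G$ is \emph{Class 1}, or $\chi'(G)=\Delta+1$, and $G$ is \emph{Class 2}. Deciding which is NP-complete~\cite{Holyer}. The simplest reason for being Class 2 is to be \emph{overfull}, that is, to satisfy $|E(G)|>\Delta\lfloor |V(G)|/2\rfloor$.

The \emph{core} $G_\Delta$ is the subgraph induced by the vertices of degree $\Delta$. Fournier~\cite{Fournier} showed that $G$ is Class 1 when its core is a forest. Hilton and Zhao~\cite{HZ96} proposed an answer for the next case. Let $P^*$ be the Petersen graph with one vertex removed.

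\begin{CON}[Core Conjecture]
A connected graph $G$ with $\Delta\ge3$ and $\Delta(G_\Delta)\le2$ is Class 2 exactly when it is overfull or isomorphic to $P^*$.
\end{CON}

Cariolaro and Cariolaro~\cite{CC} proved the case $\Delta=3$, and Cranston and Rabern~\cite{CR} the case $\Delta=4$. Cao, Chen, Jing, and Shan~\cite{CCJS20} then settled every $\Delta\ge4$. Their argument, later revised and divided into~\cite{CCJSI} and~\cite{CCJS24}, is the only proof known to us of the following theorem.

\begin{THM}\label{thm:main}
Suppose that $G$ is connected, $\Delta\ge4$, and $\Delta(G_\Delta)\le2$. Then $G$ is Class 2 if and only if it is overfull.
\end{THM}

We give a much shorter proof. We delete a vertex $r$ of degree $\Delta$, color the rest, and regard each neighbor of $r$ as an edge between the colors it misses. In the resulting \emph{color graph}, the multifan at $r$ becomes a cycle. We then choose the coloring so that \emph{as few} edges as possible lie on cycles, whereas~\cite{CCJS20} works with a multifan that is as large as possible. This choice shows that in fact every edge of the color graph lies on a cycle, in every relevant coloring. After that, a few Kempe changes determine the structure of $G$.

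Several ideas come from earlier work. Deleting a vertex and seeking distinct representatives for the missing colors of its neighbors goes back to Ehrenfeucht, Faber, and Kierstead~\cite{EFK}; see also Rabern~\cite{Rabern}. Auxiliary digraphs are a familiar way to encode fans; see, for example, Narboni~\cite{Narboni}. From~\cite{CCJS20} we take the plan of comparing the neighborhoods of vertices of degree $\Delta$ and finishing by parity. The other cycles of the color graph correspond to the rotations of that paper, and our flip acts on the handle of a lollipop. Lemma~\ref{lem:two} is a counterpart of Claim~4.7 there, and its last case adapts one of the lollipop arguments. No result of~\cite{CCJS20,CCJSI,CCJS24,CR} is assumed.

\section{Main Theorems}

Here we deduce Theorem~\ref{thm:main} from a local statement, Theorem~\ref{thm:local}. Let $V_i$ be the set of vertices of degree $i$ in $G$, let $N(w)$ be the neighborhood of $w$, and let $N_i(w)=N(w)\cap V_i$. A color is \emph{missing} at a vertex if no edge at that vertex has it. An edge $e$ is \emph{critical} if $\chi'(G-e)<\chi'(G)$. As in~\cite{CCJS20}, an \emph{HZ-graph} is a connected Class 2 graph with $\Delta(G_\Delta)\le2$.

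\begin{LEM}[Vizing's Adjacency Lemma~\cite{V65}]\label{lem:val}
If $xy$ is a critical edge of a Class 2 graph with maximum degree $\Delta$, then at least $\Delta-d(y)+1$ neighbors of $x$ other than $y$ have degree $\Delta$.
\end{LEM}

The next lemma is due to Hilton and Zhao~\cite{HZ92}. We include the usual proof.

\begin{LEM}\label{lem:HZ}
In an HZ-graph $G$, every edge is critical, $V(G)=V_\Delta\cup V_{\Delta-1}$, and each vertex of $V_\Delta$ has exactly two neighbors in $V_\Delta$ and $\Delta-2$ neighbors in $V_{\Delta-1}$.
\end{LEM}

\begin{proof}
Let $H$ be a minimal subgraph with $\chi'(H)=\Delta+1$. Its edges are critical, and $\Delta(H)=\Delta$ by Vizing's theorem. Call a vertex \emph{full} if it has degree $\Delta$ in $H$. Two applications of Lemma~\ref{lem:val} show that each vertex of $H$ has at least two full neighbors in $H$. Let $y\in V(H)$ be a vertex that is not full, and let $x$ be a full neighbor of $y$. Then $x$ has at least $\Delta-d_H(y)+1\ge2$ full neighbors other than $y$, but at most two neighbors in $V_\Delta$. Hence $d_H(y)=\Delta-1$ and $y\notin V_\Delta$. So every vertex of $H$ has the same degree in $H$ as in $G$. Since $G$ is connected, $H=G$, and the lemma follows.
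\end{proof}

\begin{THM}\label{thm:local}
Let $G$ be an HZ-graph with $\Delta\ge4$, and let $r\in V_\Delta$.
\begin{enumerate}[(i)]
\item No vertex of $V_{\Delta-1}\setminus N(r)$ is adjacent to a vertex of $N(r)$.
\item No vertex of $V_{\Delta-1}\setminus N(r)$ has a common neighbor with a vertex of $N_{\Delta-1}(r)$.
\item In some coloring from $\CC^\Delta(G-r)$, there is a color that is missing at no vertex of $N(r)$.
\end{enumerate}
\end{THM}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An overfull graph is Class 2, since a matching has at most $\lfloor |V(G)|/2\rfloor$ edges. Conversely, let $G$ be an HZ-graph of order $n$ with $\Delta\ge4$. Fix $r\in V_\Delta$, and put
\[
S=N_{\Delta-1}(r),\qquad A=\{w\in V_\Delta : N_{\Delta-1}(w)=S\}.
\]
By Lemma~\ref{lem:HZ}, $|S|=\Delta-2$, and a vertex $w\in V_\Delta$ lies in $A$ as soon as $N_{\Delta-1}(w)\subseteq S$. Theorem~\ref{thm:local}(i), applied at each vertex of $A$, shows that all neighbors of vertices of $A$ lie in $A\cup S$. Parts (i) and (ii), applied at $r$, show the same for the neighbors of vertices of $S$. As $G$ is connected, $V(G)=A\cup S$.

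Every vertex of $G-r$ outside $N(r)$ now has degree $\Delta$ in $G-r$. The color given by (iii) therefore forms a perfect matching of $G-r$, and $n$ is odd. Since $2|E(G)|=\Delta n-(\Delta-2)>\Delta(n-1)$, the graph $G$ is overfull.
\end{proof}

\section{Definitions and Preliminary Lemmas}\label{sec:prelim}

For the rest of the paper, $G$ is an HZ-graph with $\Delta\ge4$ and $r\in V_\Delta$. We write
\[
N_\Delta(r)=\{u,v\},\qquad S=N_{\Delta-1}(r),\qquad O=V_{\Delta-1}\setminus S .
\]

\subsection{Chains and multifans}

Given an edge coloring and distinct colors $\alpha,\beta$, an \emph{$(\alpha,\beta)$-chain} is a component of the subgraph formed by the edges with these two colors. A chain that is a path \emph{joins} its two ends. A vertex missing exactly one of $\alpha,\beta$ is an end of such a path, and a vertex missing $\alpha$ is never an inner vertex of one. To \emph{swap} a chain is to interchange its two colors (a Kempe change). This alters the missing colors only at the ends of the chain. An \emph{$(\alpha,\beta)$-swap at $w$} swaps the chain containing $w$; if $\alpha=\beta$, it does nothing.

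Let $s_1\in N(r)$ and $\psi\in\CC^\Delta(G-rs_1)$, and let $\psibar(w)$ be the set of colors missing at $w$. A \emph{multifan} at $r$ is a sequence $s_1,\dots,s_p$ of distinct neighbors of $r$ such that, for each $i\ge2$, we have $\psi(rs_i)\in\psibar(s_j)$ for some $j<i$. Its vertices may have degree $\Delta$. The following classical lemma holds in every Class 2 graph.

\begin{LEM}[{\cite[Theorem~2.1]{SSTF}}]\label{lem:fan}
For a multifan $s_1,\dots,s_p$ at $r$, the sets $\psibar(r),\psibar(s_1),\dots,\psibar(s_p)$ are pairwise disjoint. If $\theta\in\psibar(r)$ and $\alpha\in\psibar(s_i)$, then an $(\alpha,\theta)$-chain joins $r$ and $s_i$.
\end{LEM}

\subsection{The color graph}

From now on, a \emph{coloring} means a member $\varphi$ of $\CC^\Delta(G-r)$, and chains are taken in $G-r$. Each vertex of $S$ misses two colors, each vertex of $O\cup\{u,v\}$ misses one, and the other vertices miss none.

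The \emph{color graph} $\Gamma$ of $\varphi$ is a loopless multigraph, whose vertices and edges we call \emph{nodes} and \emph{links}. The nodes are the $\Delta$ colors and one extra node $\infty$. The links are the $\Delta$ members of $N(r)$. The ends of a link $s\in S$ are the two colors missing at $s$. The ends of $u$ are $\infty$ and the color missing at $u$, and likewise for $v$. Two parallel links count as a cycle.

Swapping an $(\alpha,\beta)$-chain has a simple effect on $\Gamma$. For each end $w$ of the chain that lies in $N(r)$, one end of the link $w$ moves from $\alpha$ to $\beta$ or from $\beta$ to $\alpha$. Nothing else changes.

A \emph{free tree} is a component of $\Gamma$ that is a tree, possibly a single node, and does not contain $\infty$. A coloring is \emph{admissible} if its color graph has at most one free tree.

\begin{LEM}\label{lem:gamma}
Admissible colorings exist, and each has the following properties.
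\begin{enumerate}[(a)]
\item $\Gamma$ has exactly one free tree $T$.
\item Every other component of $\Gamma$ has exactly one cycle, and $\infty$ lies on a cycle $C$.
\item If $\alpha$ is a color on $C$ and $\theta\in T$, then an $(\alpha,\theta)$-chain joins the two vertices of $G$ that are the links of $C$ at $\alpha$.
\end{enumerate}
\end{LEM}

\begin{proof}
Restrict a member of $\CC^\Delta(G-ru)$ to $G-r$. The $\Delta-1$ colors that were used at $r$ are ends of distinct links. A free tree has more colors than links, so it must contain the one remaining color. Hence this coloring is admissible.

Now let $\varphi$ be any admissible coloring. Suppose that some links are directed so that their heads are distinct colors. Giving $rw$ the head of $w$, for each directed link $w$, then extends $\varphi$ properly. A unicyclic component can be directed so that every node is a head exactly once. A tree can be directed so that this holds for all nodes except a prescribed root, which is not a head.

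Note that $\Gamma$ has one more node than it has links. If it had no free tree, the component of $\infty$ would be a tree and all others would be unicyclic. Taking $\infty$ as the root, we would extend $\varphi$ to all of $G$. This proves (a).

The graph $\Gamma-T$ has as many links as nodes. So either all its components are unicyclic, or the component of $\infty$ is a tree, one component has one more link than it has nodes, and the rest are unicyclic. In both cases we can delete a link $s_1$ from $\Gamma-T$ so that the component of $\infty$ is a tree and the others are unicyclic. Let $\theta\in T$, and direct $\Gamma-s_1$ with roots $\infty$ and $\theta$. This extends $\varphi$ to some $\psi\in\CC^\Delta(G-rs_1)$ with $\psibar(r)=\{\theta\}$.

Let $s_1,\dots,s_p$ be a maximal multifan for $\psi$, and let $D=\bigcup_i\psibar(s_i)$. By Lemma~\ref{lem:fan}, this union is disjoint and $\theta\notin D$. By maximality, $D=\{\psi(rs_2),\dots,\psi(rs_p)\}$. The colors that are ends of the link $s_i$ are those in $\psibar(s_i)$, together with $\psi(rs_i)$ if $i\ge2$. So each of the $p-1$ colors of $D$ is an end of exactly two of the links $s_1,\dots,s_p$, and no other color is an end of any. The remaining two of their $2p$ ends are at $\infty$. These links therefore form disjoint cycles, one of which passes through $\infty$. This rules out the second alternative above and proves (b).

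For (c), the links of $C$ at $\alpha$ are the vertices $s_i,s_j$ with $\alpha\in\psibar(s_i)$ and $\psi(rs_j)=\alpha$. By Lemma~\ref{lem:fan}, an $(\alpha,\theta)$-chain of $\psi$ joins $r$ and $s_i$. Its first edge is $rs_j$, so deleting $r$ leaves the required chain.
\end{proof}

Let $\varphi$ be admissible. A node or link is \emph{cyclic} if it lies on a cycle of $\Gamma$; in particular, $u$ and $v$ are cyclic. A vertex of $G$ is \emph{loose} if it belongs to $O$ or is a link that is not cyclic. Thus every vertex that misses a color is either cyclic or loose. Deleting the cyclic links from $\Gamma$ leaves a forest. Its components are $T$ and, for each cyclic node $\alpha$, a tree $T_\alpha$ whose only cyclic node is $\alpha$.

We write $\mu$ for the color missing at $u$. We order the colors of $C$ by leaving $\infty$ along $u$, so that $\mu$ comes first. The symbols $\Gamma$, $C$, $T$, $T_\alpha$, $\mu$, and $\varphi$ always refer to the current coloring.

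\begin{LEM}\label{lem:shrink}
In an admissible coloring, let $\alpha$ be a cyclic color with cyclic links $w$ and $w'$, and let $\beta\ne\alpha$ be a color that is cyclic or lies in $T$. Suppose that an $(\alpha,\beta)$-chain joins $w$ to a loose vertex. Then swapping this chain gives an admissible coloring in which $w'$ is loose and all loose vertices remain loose. In particular, $w'\notin\{u,v\}$.
\end{LEM}

\begin{proof}
Let $Z$ be the set of cyclic links before the swap, and let $R$ consist of the cyclic nodes and $\beta$. The swap moves an end of $w$ from $\alpha$ to $\beta$. It may also move an end of one link outside $Z$ between these nodes, which just transfers a branch between the trees at $\alpha$ and $\beta$. So the links outside $Z$ still form a forest. Each of its components has exactly one node in $R$, except for $T$ when $\beta$ is cyclic. As the links of $Z$ have both ends in $R$, every cycle of the new color graph uses only links of $Z$. No such cycle uses $w'$, which is now the only link of $Z$ at $\alpha$.

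If $\beta$ was cyclic, then $\alpha$ is the only node of degree less than two in the graph $(R,Z)$, and it has degree one. That graph thus has no tree component, and $T$ is still the only free tree. If $\beta$ was in $T$, then the cycle through $\alpha$ has become a path from $\alpha$ to $\beta$, and only the component of this path is a tree. In both cases the new coloring is admissible. The last assertion follows from Lemma~\ref{lem:gamma}(b).
\end{proof}

\subsection{Pivots and flips}

We use two special swaps on an admissible coloring.

\medskip
\noindent\textbf{Pivot.} Let $\alpha$ be a cyclic color and $\theta\in T$, and suppose that an $(\alpha,\theta)$-chain joins the two cyclic links at $\alpha$. By Lemma~\ref{lem:gamma}(c), this always holds when $\alpha\in C$. Swapping this chain is the \emph{$(\alpha,\theta)$-pivot}. The color $\theta$ replaces $\alpha$ on its cycle, the old $T$ becomes $T_\theta$, and the old $T_\alpha$ becomes the free tree. The new coloring is admissible. It has the same loose vertices, and each of them misses the same colors as before.

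\medskip
\noindent\textbf{Flip.} Let $x$ be a loose neighbor of $u$ that misses $\mu$, and let $\tau=\varphi(ux)$. The single edge $ux$ is a $(\mu,\tau)$-chain, and swapping it is the \emph{flip at $x$}. Afterwards $u$ and $x$ both miss $\tau$.

\begin{LEM}\label{lem:flip}
In an admissible coloring, let $x$ be a loose neighbor of $u$ that misses $\mu$, and let $\tau=\varphi(ux)$.
\begin{enumerate}[(a)]
\item The color $\tau$ lies on $C$ or in $T_\mu$.
\item If $x\in S$ and $\tau\in T_\mu$, then the link $x$ does not separate $\tau$ from $\mu$ in $T_\mu$.
\end{enumerate}
\end{LEM}

\begin{proof}
The $(\mu,\tau)$-chain at $u$ ends at the loose vertex $x$, so $\tau\notin T$ by Lemma~\ref{lem:gamma}(c). Suppose that $\tau\in T_\alpha-\alpha$ for a color $\alpha\ne\mu$ on $C$. An $(\alpha,\theta)$-pivot with $\theta\in T$ puts $\tau$ in the free tree and changes neither $\mu$ nor the color of $ux$. We have just seen that this is impossible.

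If the lemma fails, then, either $\tau$ lies in a unicyclic component avoiding $\infty$, or the link $x$ separates $\tau$ from $\mu$ in $T_\mu$. Flip at $x$. In both cases the link $u$ becomes a bridge from $\infty$ to a subgraph with a cycle; in the second case, that cycle is closed by the link $x$. Now $T$ is still the only free tree, but $\infty$ lies on no cycle. This contradicts Lemma~\ref{lem:gamma}(b).
\end{proof}

When $x\in O$, the flip moves only the link $u$. By Lemma~\ref{lem:flip}(a), it gives an admissible coloring with the same free tree, in one of two ways.
\begin{itemize}
\item If $\tau\in T_\mu$, then the path of $T_\mu$ from $\tau$ to $\mu$ is added to $C$, which gets longer.
\item If $\tau\in C$, then the colors preceding $\tau$ leave $C$ and become part of $T_\tau$.
\end{itemize}

\begin{LEM}\label{lem:two}
In an admissible coloring, let $x,y\in O$ be distinct neighbors of $u$ such that $x$ misses $\mu$, and let $\sigma$ be the color missing at $y$. Then none of the following holds:
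\begin{enumerate}[(1)]
\item $\sigma\in T$;
\item $\sigma\in T_\alpha$ for some color $\alpha\ne\mu$ on $C$;
\item $\sigma=\mu$.
\end{enumerate}
\end{LEM}

\begin{proof}
In each case, let $\tau=\varphi(ux)$ and $\lambda=\varphi(uy)$.

\medskip
\noindent\emph{Case 1: $\sigma\in T$.}
Among all admissible colorings in which one of $x,y$ misses $\mu$ and the other misses a color of $T$, take one with $C$ longest. Name the vertices and colors as above. Neither $\tau$ nor $\lambda$ lies in $\{\mu,\sigma\}$, because $u$ misses $\mu$, $y$ misses $\sigma$, and $\tau\notin T$ by Lemma~\ref{lem:flip}. The $(\mu,\sigma)$-pivot therefore keeps the colors of $ux$ and $uy$. It gives another coloring of the chosen kind, with the roles of $x$ and $y$ exchanged.

We have $\tau\in C$, since otherwise the flip at $x$ would lengthen $C$. By the symmetry just described, $\lambda\in C$ too, and we may assume that $\lambda$ precedes $\tau$. Flip at $x$, so that $u$ misses $\tau$ and $\lambda\in T_\tau$. Then perform the $(\tau,\sigma)$-pivot. Now $u$ and $y$ both miss $\sigma$, while the color $\lambda$ of $uy$ lies in the free tree. This contradicts Lemma~\ref{lem:flip}(a).

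\medskip
\noindent\emph{Case 2: $\sigma\in T_\alpha$, where $\alpha\in C$ and $\alpha\ne\mu$.}
An $(\alpha,\theta)$-pivot with $\theta\in T$ leads to Case~1.

\medskip
\noindent\emph{Case 3: $\sigma=\mu$.}
If $\tau\in T_\mu$, the flip at $x$ leads to Case~2. So $\tau\in C$. By symmetry $\lambda\in C$, and we may assume that $\tau$ precedes $\lambda$. Let $w$ be the link of $C$ at $\sigma$ other than $u$. As $\tau$ lies between $\sigma$ and $\lambda$, the vertex $w$ does not miss $\lambda$. Let $Q$ be the $(\sigma,\lambda)$-chain at $w$. It avoids $u$, since $uy$ is a $(\sigma,\lambda)$-chain by itself. By Lemma~\ref{lem:shrink} with $w'=u$, the other end of $Q$ is not loose. That end is therefore one of the two links of $C$ at $\lambda$. In particular, $Q$ avoids $x$, which misses $\sigma$.

Flip at $x$, and then perform a $(\tau,\theta)$-pivot with $\theta\in T$. The flip recolors only $ux$, and the pivot involves neither $\sigma$ nor $\lambda$, so $Q$ is still a $(\sigma,\lambda)$-chain. Now $\sigma\in T$, and $\lambda$ is still on $C$ with the same two links. By Lemma~\ref{lem:gamma}(c), $Q$ joins these two links. But $w$ is an end of $Q$ and is not one of them, a contradiction.
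\end{proof}

\section{Proof of Theorem~\ref{thm:local}}

Let $m$ be the largest number of loose vertices of $S$ in an admissible coloring, and call an admissible coloring \emph{extremal} if it attains $m$. Our main task is to show that $m=0$. Lemma~\ref{lem:shrink} gives the following.
\begin{equation}\label{eq:inert}
\parbox{0.85\textwidth}{In an extremal coloring, if $\alpha$ is cyclic and $\beta$ is cyclic or lies in $T$, then no $(\alpha,\beta)$-chain joins a cyclic vertex to a loose vertex.}
\end{equation}
So in an extremal coloring, the $(\alpha,\theta)$-pivot is available for \emph{every} cyclic color $\alpha$ and every $\theta\in T$, and it gives another extremal coloring. In particular, at most one pivot is needed to bring a given color into the free tree.

\begin{CLA}\label{cl:T}
In an extremal coloring, if a loose neighbor $x$ of $u$ misses a color of $T$, then $x\in O$ and $\varphi(ux)\in T$.
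\end{CLA}

\begin{proof}
Let $\tau=\varphi(ux)$, and let $\sigma\in T$ be missing at $x$. If $x\in S$, then $x$ is a link of $T$; if moreover $\tau\in T$, we choose $\sigma$ to be the end of $x$ that this link separates from $\tau$.

Perform the $(\mu,\sigma)$-pivot. It does not recolor $ux$, and afterwards $u$ and $x$ both miss $\sigma$. Since $ux$ is now a $(\sigma,\tau)$-chain, \eqref{eq:inert} gives $\tau\notin C$. By Lemma~\ref{lem:flip}(a), $\tau$ lies in $T_\sigma$, which is the original free tree. By Lemma~\ref{lem:flip}(b) and the choice of $\sigma$, we have $x\notin S$.
\end{proof}

Let $X=N(u)\cap O$. By Claim~\ref{cl:T}, applied after a pivot if necessary, a vertex of $S$ that is loose in an extremal coloring is not adjacent to $u$. Since $u$ has $\Delta-2=|S|$ neighbors in $V_{\Delta-1}$, it follows that
\begin{equation}\label{eq:count}
|X|\ge m .
\end{equation}

\begin{CLA}\label{cl:X}
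$|X|\le1$.
\end{CLA}

\begin{proof}
Suppose that $|X|\ge2$. Take an extremal coloring in which some $x\in X$ misses a color $\sigma\in T$.

Assume first that some $y\in X$ misses a color $\lambda\notin T$. Perform the $(\mu,\sigma)$-pivot, after which $u$ and $x$ both miss $\sigma$, and $\lambda\notin T_\sigma$. If $\lambda$ is not yet in the free tree, then $\lambda\in T_\alpha$ for a cyclic color $\alpha\ne\sigma$. A pivot at $\alpha$ then brings it there without changing the color missing at $u$. This contradicts Lemma~\ref{lem:two}(1).

So every vertex of $X$ misses a color of $T$. By Claim~\ref{cl:T}, the edges from $u$ to $X$ use $|X|\ge2$ distinct colors of $T$. The tree $T$ has at most $m$ links, so by~\eqref{eq:count} it has at most $|X|+1$ nodes. It also has at least two leaves. We may therefore choose $x\in X$ so that $\tau=\varphi(ux)$ is a leaf of $T$. Let $\sigma$ be the color missing at this $x$, and let $y\in X\setminus\{x\}$.

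Perform the $(\mu,\sigma)$-pivot and flip at $x$. Now $u$ and $x$ both miss $\tau$, and the path of the original free tree from $\tau$ to $\sigma$ is part of $C$. As $\tau$ was a leaf, every other node of that tree lies in $T_\alpha$ for some color $\alpha\ne\tau$ on $C$. Hence the color missing at $y$ satisfies (2) or (3) of Lemma~\ref{lem:two}, a contradiction.
\end{proof}

\begin{CLA}\label{cl:zero}
$m=0$.
\end{CLA}

\begin{proof}
Suppose not. By~\eqref{eq:count} and Claim~\ref{cl:X}, $m=1$ and $X=\{x\}$ for some $x$. Then exactly one vertex $z\in S$ is not adjacent to $u$. An admissible coloring with a loose vertex in $S$ is extremal, so
\begin{equation}\label{eq:z}
\text{in every admissible coloring, all links other than $z$ are cyclic.}
\end{equation}

Take an extremal coloring in which $x$ misses a color $\sigma\in T$. By Claim~\ref{cl:T}, $\tau=\varphi(ux)$ also lies in $T$. So $T$ consists of the link $z$ and its ends $\sigma,\tau$. Let $\theta$ be the color now missing at $u$. Perform the $(\theta,\sigma)$-pivot and flip at $x$. The resulting color graph $\Gamma_0$ consists of disjoint cycles and the isolated node $\theta$. The vertices $u$ and $x$ both miss $\tau$, and $ux$ has color $\sigma$.

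We show that, in any coloring with color graph $\Gamma_0$, an $(\alpha,\beta)$-swap at $x$ with $\{\alpha,\beta\}\ne\{\sigma,\tau\}$ leaves the color graph unchanged. Otherwise the chain joins $x$ to some $w\in N(r)$, which misses $\alpha$, say. Let $w'$ be the other link at $\alpha$. By Lemma~\ref{lem:shrink}, the swap gives an admissible coloring in which $w'$ is loose. By~\eqref{eq:z}, $w'=z$, and so $\alpha\in\{\sigma,\tau\}$. The other end of $z$ is neither $\alpha$ nor $\beta$, so it still has degree two in the color graph. As $z$ is not cyclic, neither is the second link at that node. This contradicts~\eqref{eq:z}.

Since $\Delta\ge4$, there is a color $\gamma\notin\{\sigma,\tau,\theta\}$. Perform swaps at $x$ with the pairs
\[
(\tau,\theta),\qquad(\theta,\sigma),\qquad(\sigma,\gamma),\qquad(\gamma,\tau),
\]
in this order. The color graph stays $\Gamma_0$ throughout. The second swap changes the color of $ux$ from $\sigma$ to $\theta$, and the other three do not affect $ux$. At the end, $u$ and $x$ both miss $\tau$, and $ux$ has the color $\theta\in T$. This contradicts Lemma~\ref{lem:flip}(a).
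\end{proof}

We can now finish the proof. Take any admissible coloring. By Claim~\ref{cl:zero}, it is extremal, and its color graph consists of disjoint cycles and one isolated color. That color is missing at no vertex of $N(r)$, which proves (iii). Moreover, \eqref{eq:inert} now applies to every pair of colors:
\begin{equation}\label{eq:final}
\text{in an admissible coloring, no chain joins a vertex of $N(r)$ to a vertex of $O$.}
\end{equation}
Consequently, swaps at a vertex $x\in O$ never change $\Gamma$, and we can use them to make $x$ miss any color we wish.

For (i), suppose that $x\in O$ is adjacent to $w\in N(r)$. Make $x$ miss a color that is missing at $w$. The edge $wx$ is then a chain, contrary to~\eqref{eq:final}.

For (ii), suppose that $x\in O$ and $s\in S$ have a common neighbor $w$. Note that $w\ne r$. Let $\alpha,\beta$ be the colors missing at $s$. Make $x$ miss $\alpha$, and let $\delta$ then be the color of $wx$. Perform an $(\alpha,\delta)$-swap and then a $(\delta,\beta)$-swap at $x$. Now $wx$ has color $\alpha$ and $x$ misses $\beta$. Let $\lambda\notin\{\alpha,\beta\}$ be the current color of $sw$. The $(\beta,\lambda)$-chain at $x$ avoids $s$ by~\eqref{eq:final}, since $s$ misses $\beta$. Swapping it makes $x$ miss $\lambda$ and keeps the colors of $sw$ and $wx$. The path $swx$ is now an $(\alpha,\lambda)$-chain joining $s$ to $x$, contrary to~\eqref{eq:final}. This proves Theorem~\ref{thm:local}. \qed

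\medskip
The hypothesis $\Delta\ge4$, which is necessary because of $P^*$, was used only to choose the color $\gamma$ in Claim~\ref{cl:zero}.

\end{document}
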